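\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ggo}{\mathfrak{g}}
\newcommand{\kg}{\mathfrak{k}}
\newcommand{\sg}{\mathfrak{s}}
\newcommand{\ngo}{\mathfrak{n}}
\newcommand{\mg}{\mathfrak{m}}
\newcommand{\lgo}{\mathfrak{l}}
\newcommand{\rg}{\mathfrak{r}}
\newcommand{\ag}{\mathfrak{a}}
\newcommand{\qg}{\mathfrak{q}}
\newcommand{\tgo}{\mathfrak{t}}
\newcommand{\vca}{\mathcal{V}}
\newcommand{\hca}{\mathcal{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\unm}{\tfrac12}
\newcommand{\unc}{\tfrac14}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\spann}{span}

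\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{teointro}{Theorem}
\newtheorem*{AC}{Alekseevskii's conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The Alekseevskii conjecture via convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
According to the Alekseevskii conjecture, $\RR^n$ is the only connected $n$-manifold that can carry a homogeneous Einstein metric of negative scalar curvature. Arroyo and Lafuente verified this in low dimensions, apart from five spaces, and B\"ohm and Lafuente later proved it in general. We give a short proof, valid in every dimension, which needs no classification and no structure theory of Einstein spaces. The Einstein equation forces minus the logarithm of a certain harmonic function to be convex, and convexity then yields a fixed point for a maximal compact group of isometries.
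\end{abstract}

\maketitle

\section{Introduction}

An Einstein metric is a Riemannian metric $g$ such that $\Ric(g)=c\,g$ for a constant $c$. For a homogeneous metric the sign of $c$ has strong consequences. The manifold is compact when $c>0$, by Myers' theorem, flat when $c=0$ \cite{AK75}, and non-compact when $c<0$, by Bochner's theorem. In the third case Alekseevskii predicted much more.

\begin{AC}\cite[7.57]{Bes87}
If a connected manifold $M^n$ carries a homogeneous Einstein metric with $c<0$, then it is diffeomorphic to $\RR^n$.
\end{AC}

Following work in dimensions $4$ and $5$ \cite{Jen69,Nik05}, Arroyo and Lafuente \cite[Theorems 1--4]{AL17} confirmed the conjecture for $n\leq 8$, leaving five spaces open. They also treated simply-connected, de Rham irreducible spaces of dimension $n\leq 10$ with a non-semisimple transitive group. Their proof combines the structure theory of \cite{LL14,JP17} with a classification and a case-by-case study of the Ricci tensor; see also \cite{Ber21}. The full conjecture was proved by B\"ohm and Lafuente \cite{BL23}, and its strong form, stated next, follows from \cite{BL23,BL22}. The aim of this article is to give it a short and self-contained proof.

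\begin{teointro}\label{main}
Let $(M^n,g)$ be a connected homogeneous Einstein space with $c<0$. Then $M^n$ is diffeomorphic to $\RR^n$, and some solvable Lie group of isometries acts simply transitively on it.
\end{teointro}

This contains Theorems 1, 2 and 3 of \cite{AL17}, without their exceptions. By the results on $c\geq 0$ recalled above, it also gives the following statement, which contains Theorem 4 of \cite{AL17}.

\begin{corollary}
Every simply-connected non-compact homogeneous Einstein space is diffeomorphic to a Euclidean space.
\end{corollary}

Two further proofs have appeared recently, both as consequences of stronger theorems. Martinez Wagner \cite{MW26} proves a splitting theorem for Einstein manifolds with cocompact symmetry, taking the rigidity results of \cite{BL23} as an input. Chen, Chen and Zhu \cite{CCZ26} announce the Ricci flow version of the conjecture, using a weighted volume on the nilradical. We have seen only the abstract of \cite{CCZ26}, so the comparisons below concern \cite{AL17,BL23,MW26}.

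The proof goes as follows. Write a transitive group as $G=SK$, with $S$ solvable and $K$ maximal compact, and let $\ngo=[\sg,\sg]$. There is a positive harmonic function $e^{-b}$ on $M$ which $S$ multiplies by constants. One integral identity shows that $b$ is convex, and that the null space of its Hessian is orthogonal to the Killing fields in $\ngo$. The maximum principle shows that it is also orthogonal to those in $\kg\cap\sg$. On the other hand, a conjugate of $K$ has an orbit of least energy, and the Hessian of every convex function vanishes in directions tangent to that orbit. Applying this to all the $G$-translates of $b$, we find that the orbit is orthogonal to itself. So it is a point, and $M=G/K$.

The first half of this plan is due to B\"ohm and Lafuente. The cocompact solvable group, the weighted volume, the auxiliary linear PDE and the use of Bochner's formula all come from \cite{BL23}, and our formula \eqref{hess} for $\Hess b$ is in substance their Theorem 8.1. We derive it directly from identities for Killing fields. The weights, their positivity and the resulting curvature estimate go back to Lauret \cite{Lau10}. In place of his stratification of the space of brackets we solve a least squares problem, in the manner of Kempf \cite{Kem78}. Excluding compact factors by a Bochner argument is an idea of Jablonski and Petersen \cite{JP17}. That convex functions obstruct compact minimal submanifolds and harmonic maps is classical \cite{BO69,Gor72}.

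What is new, to our knowledge, is that convexity finishes the proof (Proposition \ref{orbit} and Section \ref{strong}), together with the use of complex filtrations to treat $\kg\cap\sg$ (Section \ref{compactdir}). These two arguments replace all the steps towards the conjecture that follow Theorem 8.1 in \cite{BL23}: the nilsoliton property of the orbits, the study of their mean curvature, the algebraic Ricci estimates and the construction of auxiliary Einstein metrics. They also make the structure theory of \cite{LL14,JP17,AL17}, the paper \cite{BL22} and the splitting theorem of \cite{MW26} unnecessary. The proof of Theorem \ref{main} quotes only textbook results.

Section \ref{structure} contains the Lie theory and the orbit of least energy. In Section \ref{volume} we choose the weights and compute the Laplacian of the weighted volume. The convex function is constructed in Section \ref{solvable}, and Theorem \ref{main} is proved in Section \ref{strong}.

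\section{Structure of the transitive group}\label{structure}

In this section we fix the groups that are used in the rest of the article. Throughout, $(M^n,g)$ is as in Theorem \ref{main}, scaled so that $\Ric=-g$. We write $g=\la\cdot,\cdot\ra$ and $\Delta=\divg\nabla$. Lie algebras of isometry groups are regarded as algebras of Killing fields, with the bracket of vector fields, so that $\Ad(\gamma)X=\gamma_*X$. If $X,Y,U$ are Killing fields, then $\nabla X$ is skew-symmetric and
\begin{align}
U\la X,Y\ra&=\la [U,X],Y\ra+\la X,[U,Y]\ra, \label{K1}\\
\nabla\la X,Y\ra&=-\nabla_XY-\nabla_YX, \label{K2}\\
2\la\nabla_UX,Y\ra&=\la[U,X],Y\ra+\la[U,Y],X\ra+\la U,[X,Y]\ra, \label{K3}\\
\unm\Delta|X|^2&=|\nabla X|^2+|X|^2. \label{K4}
\end{align}
The first three identities follow from skew-symmetry, and the last is Bochner's formula for Killing fields.

Let $G$ be the identity component of the isometry group, and let $C$ be its center. A central Killing field has constant length, so it vanishes by \eqref{K4}. Hence $C$ is discrete. It acts properly, and it acts freely because it commutes with a transitive group. Thus $M/C$ is an Einstein manifold on which the centerless group $G/C$ acts transitively, with compact isotropy. If $M/C$ is diffeomorphic to $\RR^n$, then the covering $M\to M/C$ is trivial. We may therefore assume from now on that
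\begin{center}
\emph{$G$ is a connected transitive Lie group of isometries,\\ with compact isotropy and trivial center.}
\end{center}
In particular, $G$ acts properly and $\Ad$ is faithful. If $X\in\ggo$ has a zero, then it is tangent to a compact subgroup, so $\ad X$ is semisimple. Consequently,
\begin{equation}\label{nozero}
\text{if $X\in\ggo$ has a zero and $\ad X$ is nilpotent, then $X=0$.}
\end{equation}

We use the following standard facts; see \cite[Chapter 14]{HN12} and \cite[Chapters VI, VII]{Kna02}.
\begin{itemize}
\item[(a)] Every compact subgroup of a connected Lie group $G$ lies in a maximal one. The maximal compact subgroups $K$ are connected and mutually conjugate, and $G/K$ is diffeomorphic to a Euclidean space.
\item[(b)] A connected semisimple Lie group with a faithful finite-dimensional representation has finite center. In an Iwasawa decomposition $K_0A_0N_0$ of a connected semisimple Lie group with finite center, $K_0$ is maximal compact and $A_0N_0$ is closed and solvable.
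\end{itemize}

\begin{proposition}\label{groups}
There exist a closed connected solvable subgroup $S$ and a maximal compact subgroup $K$ of $G$ such that:
\begin{itemize}
\item[(i)] $G=SK$. In particular, $S$ acts properly on $M$ with compact quotient.
\item[(ii)] The algebra $\ngo:=[\sg,\sg]$ is nilpotent, and its non-zero elements vanish nowhere on $M$.
\item[(iii)] The ideal of $\ggo$ generated by $\ngo+(\kg\cap\sg)$ contains $\kg$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $G=LR$ be a Levi decomposition, with radical $R$. By (b), $L$ has finite center, and so does the group $G/R$, which it covers. Let $L=K_0A_0N_0$ be an Iwasawa decomposition, and let $T\subset K_0$ be a maximal torus in the product of the compact simple factors of $L$. The image of $TA_0N_0$ in $G/R$ is a closed connected solvable subgroup, hence so is its preimage $S:=TA_0N_0R$. Choose a maximal compact subgroup $K\supset K_0$ of $G$. Then (i) holds, since $G=SK_0$.

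By Lie's theorem $\ad X$ is nilpotent on $\ggo$ for all $X\in\ngo$, so (ii) follows from \eqref{nozero}.

The image of $K_0$ in $G/R$ is maximal compact, so it equals the image of $K$. Thus $\kg=\kg_0+(\kg\cap\rg)$. The ideal in (iii) contains $\kg\cap\rg$. It also contains $\tgo$ and $\ngo_0=[\ag_0,\ngo_0]$, so it meets every simple ideal of $\lgo$ non-trivially. Hence it contains $\lgo\supset\kg_0$.
\end{proof}

We fix $S$, $K$ and $\ngo$ as above. A smooth function $u$ is called \emph{convex} if $\Hess u\geq 0$.

\begin{proposition}\label{orbit}
There exist a conjugate $K'$ of $K$, a basis $Z_1,\dots,Z_d$ of its Lie algebra and a point $o\in M$ such that every convex function $u$ on $M$ satisfies $\Hess u(Z_a,Z_a)=0$ at $o$, for all $a$.
\end{proposition}

\begin{proof}
Let $\{Y_a\}$ be a basis of $\kg$ which is orthonormal for an $\Ad(K)$-invariant inner product, and set $E=\sum_a|Y_a|^2$. Fix $o\in M$ and choose $\gamma_j\in G$ with $E(\gamma_j^{-1}o)\to\inf E$. The fields $\Ad(\gamma_j)Y_a$ have bounded length at $o$, and the eigenvalues of their adjoint operators do not depend on $j$. They are therefore bounded in $\ggo$: otherwise, after normalization, a subsequence would converge to a non-zero element contradicting \eqref{nozero}. So we may assume that $\Ad(\gamma_j)Y_a\to Z_a$ for each $a$.

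Since $K=\exp\kg$, the limit $\rho(k)=\lim\gamma_jk\gamma_j^{-1}$ exists for all $k\in K$, and $\rho(\exp\sum t_aY_a)=\exp\sum t_aZ_a$. Hence $\rho:K\to G$ is a smooth homomorphism. It is injective, because $\Ad$ is faithful and $\Ad(\rho(k))$ has the same eigenvalues as the semisimple operator $\Ad(k)$. Thus $K':=\rho(K)$ is a compact subgroup of dimension $\dim K$, and by (a) it is conjugate to $K$.

The function $E'=\sum_a|Z_a|^2$ is $K'$-invariant, and
\[
E'=\lim_j E\circ\gamma_j^{-1}\geq\inf E=E'(o).
\]
So $E'$ attains its minimum along $\Sigma=K'\cdot o$, where \eqref{K2} gives $\sum_a\nabla_{Z_a}Z_a=0$. Integrating with respect to the $K'$-invariant probability measure on $\Sigma$, we obtain
\[
\int_\Sigma\sum_a\Hess u(Z_a,Z_a)=\int_\Sigma\sum_aZ_a(Z_au)=0 .
\]
If $u$ is convex, every term on the left is non-negative, and hence vanishes on $\Sigma$.
\end{proof}

\section{Weighted volume of the nilpotent orbits}\label{volume}

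The purpose of this section is to attach to $\ngo$ a family of functions on $M$ whose Laplacians have a sharp lower bound. We work in the complexification $\ngo_\CC$, since complex eigenvectors will be needed in Section \ref{compactdir}.

\subsection{Filtrations}

\begin{definition}
A \emph{filtration} $F$ of $\ngo_\CC$ is a family of subspaces of the form
\[
F_t=\spann_\CC\{X_i: w_i\geq t\},\qquad t\in\RR,
\]
such that $[F_s,F_t]\subset F_{s+t}$. Here $X_1,\dots,X_m$ is a basis of $\ngo_\CC$, which is said to be \emph{adapted} to $F$, and the real numbers $w_i$ are the \emph{weights}. We call $F$ \emph{positive} if all $w_i>0$.
\end{definition}

If $[X_i,X_j]=\sum_kc_{ij}^kX_k$, the condition on brackets reads
\begin{equation}\label{cone}
w_k\geq w_i+w_j\qquad\text{whenever } c_{ij}^k\neq0 .
\end{equation}
Put $F_{>t}=\bigcup_{s>t}F_s$. If $F$ is positive, then $[\ngo_\CC,F_t]\subset F_{>t}$. For an endomorphism $D$ preserving every $F_t$ we set
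\[
\tr_FD:=\sum_iw_iD_{ii}=\sum_t t\,\tr\big(D|_{F_t/F_{>t}}\big).
\]
The second expression shows that this does not depend on the adapted basis.

The weights in the next result play the role of the eigenvalues of the operator $\beta^+$ in \cite{BL23}, which originates in \cite{Lau10}. To prove that they are positive we borrow the weight filtration of a nilpotent operator (cf.\ \cite[\S1.6]{Del80}).

\begin{proposition}\label{weights}
There is a positive filtration $F$ of $\ngo_\CC$ which is preserved by every derivation $D$ and satisfies
\[
\sum_iw_i^2=\sum_iw_i,\qquad \re\tr_FD=\re\tr D .
\]
\end{proposition}

\begin{proof}
We minimize $\Phi=\sum_i(w_i-1)^2$ over all filtrations. For each basis, \eqref{cone} defines a closed convex cone in $\RR^m$, and only finitely many cones arise in this way. So a minimizer $F$ exists. Any two flags in a vector space have a common adapted basis, and $\Phi$ is strictly convex on the cone of that basis. So $F$ is unique. It is therefore preserved by all automorphisms, and hence by all derivations.

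Rescaling $w$ gives $\sum(w_i-1)w_i=0$. Given a derivation $D$, choose an adapted basis of generalized eigenvectors, with eigenvalues $\lambda_i$. Then $\lambda_k=\lambda_i+\lambda_j$ whenever $c_{ij}^k\neq0$, so $w+\eps\re\lambda$ satisfies \eqref{cone} for all $\eps\in\RR$. Hence $\sum(w_i-1)\re\lambda_i=0$. This proves both identities.

Each $F_t$ is an ideal, so $c_{ij}^k\neq0$ also implies $w_k\geq\max(w_i,w_j)$. It follows that the numbers $\max(w_i,0)$ satisfy \eqref{cone}, and minimality gives $w_i\geq0$ for all $i$.

Suppose that some weight is zero. As $\ngo_\CC$ is nilpotent, the proper ideal $F_{>0}$ lies in an ideal $\mg$ of codimension one. Pick $X_1\notin\mg$, so that $w_1=0$. Then $\ad X_1$ induces a nilpotent derivation $D$ of the graded Lie algebra
\[
\qg=(\mg/F_{>0})\oplus\bigoplus_{t>0}F_t/F_{>t},
\]
which preserves each summand. Choose a Jordan basis for $D$ in each summand, and label the vectors $x,Dx,\dots,D^rx$ of each chain by $-r,-r+2,\dots,r$. Lift these bases to vectors $X_2,\dots,X_m\in\mg$, call their labels $\theta_2,\dots,\theta_m$, and set $\theta_1=2$. We claim that
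\[
\theta_k\geq\theta_i+\theta_j\qquad\text{whenever $c_{ij}^k\neq0$ and $w_k=w_i+w_j$.}
\]
The case $k=1$ does not occur, since $[\ngo_\CC,\ngo_\CC]\subset\mg$. If $i=1$ or $j=1$, the claim holds because $D$ raises labels by $2$. For the other cases, note that the labels are the weights of a representation of $\mathfrak{sl}_2(\CC)$ on the vector space $\qg$, with raising operator $D$. The bracket of $\qg$ is a vector in $\Lambda^2\qg^*\otimes\qg$ annihilated by $D$, so it is a sum of highest weight vectors. Thus its non-zero components have weights $\theta_k-\theta_i-\theta_j\geq0$, as claimed.

By the claim, $w+\eps\theta$ satisfies \eqref{cone} for small $\eps>0$. The labels add up to zero on each summand of $\qg$, so $\sum(w_i-1)\theta_i=-2$. This contradicts the minimality of $\Phi$.
\end{proof}

\subsection{The Laplacian of the weighted volume}

By Proposition \ref{groups}(ii), the fields in $\ngo$ span an $S$-invariant distribution $\vca$ of rank $m$. Let $\hca=\vca^\perp$. For $X\in\ngo_\CC$, let $A_X$ be the restriction of the $2$-form $\la\nabla_\cdot X,\cdot\ra$ to $\hca$. We extend $g$ to a Hermitian product on $TM\otimes\CC$. The squared norm of a tensor is the sum of the squared moduli of all its components in an orthonormal frame, and sums run over all ordered tuples of indices.

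Let $F$ be any positive filtration, with adapted basis $\{X_i\}$, and put $h_{ij}=\la X_i,X_j\ra$. Following \cite{BL23}, we consider the logarithmic \emph{weighted volume}
\[
f_F=\unm\int_0^\infty\log\det\,(h_{ij})_{w_i,w_j\geq t}\;dt,
\]
where the empty determinant is $1$. The integral is a finite sum, so $f_F$ is a smooth function on $M$. Changing the adapted basis only adds a constant to it. Hence, to differentiate $f_F$ at a point $p$, we may assume by Gram--Schmidt that $h_{ij}(p)=\delta_{ij}$. Then
\begin{equation}\label{grad}
\nabla f_F=\unm\sum_iw_i\nabla|X_i|^2\qquad\text{at } p .
\end{equation}
Together with \eqref{K1}, this shows that on all of $M$
\begin{equation}\label{character}
Yf_F=\re\tr_F(\ad Y)\qquad\text{if $Y\in\sg$ and $\ad Y$ preserves $F$.}
\end{equation}

\begin{proposition}\label{laplace}
Let $F$ be a positive filtration, and let $\{X_i\}$ be an adapted basis which is unitary at $p$. Then, at $p$,
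\begin{align*}
\Delta f_F=\sum_iw_i&+\sum_iw_i|A_{X_i}|^2+\unc\sum_{i,j}|w_i-w_j|\,|\nabla^\hca h_{ij}|^2\\
&+\unc\sum_{i,j,k}(w_k-w_i-w_j)\,|c_{ij}^k|^2,
\end{align*}
where $\nabla^\hca$ is the $\hca$-component of the gradient. In particular, $\Delta f_F\geq\sum_iw_i$ on $M$.
\end{proposition}

\begin{proof}
All computations take place at $p$. For a Hermitian matrix function $h$ with $h(p)=I$, one has $\Delta\log\det h=\sum_i\Delta h_{ii}-\sum_{i,j}|\nabla h_{ij}|^2$. Applying \eqref{K4} to the real and imaginary parts of $X_i$, we get
\[
\Delta f_F=\sum_iw_i\big(1+|\nabla X_i|^2\big)-\unm\sum_{i,j}\min(w_i,w_j)\,|\nabla h_{ij}|^2 .
\]
Since $2\min(w_i,w_j)=w_i+w_j-|w_i-w_j|$, this can be written as
\begin{equation}\label{step}
\Delta f_F=\sum_iw_i+\sum_iw_i\,Q(X_i)+\unc\sum_{i,j}|w_i-w_j|\,|\nabla h_{ij}|^2,
\end{equation}
where $Q(X):=|\nabla X|^2-\unm\sum_j|\nabla\la X,X_j\ra|^2$. We claim that
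\begin{equation}\label{Q}
Q(X)=|A_X|^2-\unc\sum_{i,j}|\la[X_i,X_j],X\ra|^2,\qquad X\in\ngo_\CC .
\end{equation}
Neither side changes if $\{X_j\}$ is replaced by a basis $\{U_j\}$ of $\ngo$ which is orthonormal at $p$. Each side is then the sum of its values on the real and imaginary parts of $X$, so we may assume that $X\in\ngo$.

We split $\nabla X$ into blocks according to $T_pM=\hca\oplus\vca$. The $\hca\times\hca$ block contributes $|A_X|^2$. For $e\in\hca$ and $U\in\ngo$ we have $\la\nabla_eX,U\ra-\la\nabla_eU,X\ra=\la[X,U],e\ra=0$, and therefore
\begin{equation}\label{mixed}
e\la X,U\ra=2\la\nabla_eX,U\ra .
\end{equation}
So the two mixed blocks cancel against $\unm\sum_j|\nabla^\hca\la X,U_j\ra|^2$. For the last block, set $P_{ij}=\la[U_i,X],U_j\ra$ and $J_{ij}=\la[U_i,U_j],X\ra$. The matrix $P$ is nilpotent and $J$ is skew-symmetric. By \eqref{K3} and \eqref{K1}, what remains of $Q(X)$ is
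\[
\unc|P-P^t+J|^2-\unm|P+J|^2=-\unm\tr P^2-\unc|J|^2=-\unc|J|^2 .
\]
This proves \eqref{Q}. Hence
\[
\sum_kw_k\,Q(X_k)=\sum_kw_k|A_{X_k}|^2-\unc\sum_{i,j,k}w_k|c_{ij}^k|^2 .
\]

It remains to compute the $\vca$-part of the last term in \eqref{step}. If $w_j<w_k$ and $U\in\ngo$, then $[U,X_k]\in F_{w_k}$ is orthogonal to $X_j$ at $p$, so $Uh_{jk}=\la[U,X_j],X_k\ra$ by \eqref{K1}. Thus $|\nabla^\vca h_{jk}|^2=\sum_i|c_{ij}^k|^2$. If $w_j\geq w_k$, then $c_{ij}^k=0$ by positivity. The $\vca$-part is therefore
\[
\unm\sum_{i,j,k}(w_k-w_j)|c_{ij}^k|^2=\unc\sum_{i,j,k}(2w_k-w_i-w_j)|c_{ij}^k|^2 .
\]
Substituting the last two displays into \eqref{step} gives the formula, and \eqref{cone} gives the inequality.
\end{proof}

\section{Cocompact solvable group}\label{solvable}

We now use the compactness of $S\backslash M$ to establish the main step of the proof. In this section, \emph{invariant} means $S$-invariant.

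\begin{theorem}\label{convex}
\begin{itemize}
\item[(i)] There is a convex function $b$ on $M$ such that $\Hess b(v,v)=0$ only for $v\in\hca$.
\item[(ii)] Every $Z\in\kg\cap\sg$ is everywhere tangent to $\vca$.
\end{itemize}
\end{theorem}

\begin{remark}
If $G$ is semisimple without compact factors, then $\kg\cap\sg=0$ and only (i) is needed.
\end{remark}

\subsection{A positive harmonic function}

For $Y\in\sg$ put $\tau(Y)=\tr(\ad Y|_\sg)=\tr(\ad Y|_\ngo)$. The following lemma takes the place of the modified Helmholtz decomposition in \cite{BL23}. Its proof is the usual Hahn--Banach construction of Garnett's harmonic measures \cite{Gar83,Can03}, and it does not require $S\backslash M$ to be a manifold.

\begin{lemma}\label{mean}
There exist a smooth function $b$ on $M$ and a linear functional $\mu$ on the space of continuous invariant functions such that:
\begin{itemize}
\item[(i)] $\Delta b=|\nabla b|^2$, and $Yb=\tau(Y)$ for all $Y\in\sg$. In particular, $\nabla b$ is invariant.
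\item[(ii)] $\mu(1)=1$, and $\mu(\vp)>0$ if $\vp\geq0$ is not identically zero.
\item[(iii)] $\mu(\Delta\vp)=0$ and $\mu(\divg V)=\mu(\la V,\nabla b\ra)$ for all smooth invariant functions $\vp$ and vector fields $V$.
\end{itemize}
\end{lemma}

\begin{proof}
A smooth invariant function $\vp$ attains its minimum, so $\max\Delta\vp\geq0$. By the Hahn--Banach theorem, applied to the sublinear functional $\max$, there is a linear functional $\mu$ which vanishes on all such $\Delta\vp$ and satisfies $\min\leq\mu\leq\max$.

Let $ds$ be a right Haar measure on $S$. For $\psi\in C_c^\infty(M)$, the function $\bar\psi(p)=\int_S\psi(sp)\,ds$ is invariant, and it is smooth because the action is proper. For invariant $V$ and for $Y\in\sg$ we have
\[
\overline{\Delta\psi}=\Delta\bar\psi,\qquad\overline{V\psi}=V\bar\psi,\qquad\overline{Y\psi}=\tau(Y)\,\bar\psi .
\]
The last identity holds because $Y$ corresponds to a right-invariant field on $S$, whose divergence with respect to $ds$ is $-\tau(Y)$. Since $S\backslash M$ is compact, we can choose $\psi_0\geq0$ with $\bar\psi_0>0$ everywhere. Then $\eta=\psi_0/\bar\psi_0$ satisfies $\bar\eta=1$.

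Thus $\psi\mapsto\mu(\bar\psi)$ is a non-zero positive distribution annihilated by $\Delta$. By elliptic regularity and the strong maximum principle, it is given by a smooth positive harmonic function $e^{-b}$:
\[
\mu(\bar\psi)=\int_M\psi\,e^{-b}.
\]
Harmonicity means that $\Delta b=|\nabla b|^2$. As Killing fields are divergence-free, the identity $\int(Y\psi)e^{-b}=\tau(Y)\int\psi e^{-b}$ gives $Yb=\tau(Y)$. This proves (i).

For invariant $\vp$ we have $\mu(\vp)=\int\eta\vp\,e^{-b}$, first for smooth $\vp$ and then by uniform approximation. This gives (ii), since $\{\eta>0\}$ meets every orbit. Finally, (iii) follows from
\[
0=\int_M\divg\big(\eta e^{-b}V\big)=\mu(V\bar\eta)+\mu\big(\divg V-\la V,\nabla b\ra\big)
\]
and $V\bar\eta=0$.
\end{proof}

\subsection{Convexity}

From now on $F$ is the filtration of Proposition \ref{weights}. We write $f=f_F$ and $\sigma=\sum w_i=\sum w_i^2$.

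\begin{proof}[Proof of Theorem \ref{convex}(i)]
By \eqref{character} and Proposition \ref{weights}, $Yf=\tau(Y)=Yb$ for all $Y\in\sg$. So $f-b$ and $\nabla f$ are invariant, and Lemma \ref{mean} gives
\begin{equation}\label{means}
\mu(\la\nabla f,\nabla b\ra)=\mu(\Delta f)=\mu(\Delta b)=\mu(|\nabla b|^2)=:\kappa .
\end{equation}
Next, apply $\mu$ to Bochner's formula
\[
\unm\Delta|\nabla b|^2=|\Hess b|^2+\la\nabla\Delta b,\nabla b\ra-|\nabla b|^2 .
\]
The left side has mean zero, and $\mu(\la\nabla\Delta b,\nabla b\ra)=\mu(\Delta\Delta b)=0$. Hence
\begin{equation}\label{bochner}
\mu(|\Hess b|^2)=\kappa .
\end{equation}

For $X\in\ngo$ we have $Xb=\tau(X)=0$, so \eqref{K2} yields
\[
\Hess b(X,X)=-\la\nabla_XX,\nabla b\ra=\unm\la\nabla|X|^2,\nabla b\ra .
\]
The outer terms remain equal for $X\in\ngo_\CC$ if $\Hess b$ is extended as a Hermitian form. Given $p$, take an adapted basis which is unitary at $p$, and let $W$ be the Hermitian form on $T_pM\otimes\CC$ with $W(v,v)=\sum_iw_i|\la v,X_i\ra|^2$. Then $|W|^2=\sigma$, and by \eqref{grad}
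\[
\la\Hess b,W\ra=\sum_iw_i\Hess b(X_i,X_i)=\la\nabla f,\nabla b\ra .
\]
Therefore
\[
|\Hess b-W|^2+(\Delta f-\sigma)=|\Hess b|^2-2\la\nabla f,\nabla b\ra+\Delta f .
\]
By \eqref{means} and \eqref{bochner}, the right side is an invariant function of mean $\kappa-2\kappa+\kappa=0$. By Proposition \ref{laplace}, both terms on the left are non-negative. So both vanish at every point:
\begin{equation}\label{hess}
\Hess b(v,v)=\sum_iw_i\,|\la v,X_i\ra|^2\quad(v\in T_pM),\qquad\Delta f=\sigma .
\end{equation}
Since all the weights are positive, (i) follows.
\end{proof}

\subsection{Compact directions}\label{compactdir}

By Proposition \ref{laplace}, the equality $\Delta f=\sigma$ implies that
\begin{equation}\label{polar}
A_X=0\qquad\text{for all } X\in\ngo .
\end{equation}
To prove (ii) we apply the same proposition to a perturbation of $F$.

\begin{proof}[Proof of Theorem \ref{convex}(ii)]
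The operator $\ad Z$ is semisimple with imaginary eigenvalues, and it preserves $F$. Choose an adapted basis with $[Z,X_j]=\sqrt{-1}\,\theta_jX_j$, where $\theta_j\in\RR$. Since $\ad Z$ is a derivation, the weights $w\pm\eps\theta$ satisfy \eqref{cone}, and so define filtrations $F^\pm$. Fix $\eps>0$ so small that both are positive, and that $w_i+\eps\theta_i=w_j+\eps\theta_j$ only if $\theta_i=\theta_j$. Then every element of $Z+\ngo$ acts on each quotient $F^+_t/F^+_{>t}$ as an imaginary scalar.

The filtrations $F^\pm$ are preserved by $\ngo$, because they are positive. They are also preserved by the centralizer of $Z$ in $\sg$, which preserves $F$ and the eigenspaces of $\ad Z$. This centralizer and $[Z,\sg]\subset\ngo$ together span $\sg$, so $\sg$ preserves $F^\pm$. Computing in the common adapted basis, we see from \eqref{character} that
\[
f_{F^+}+f_{F^-}-2f
\]
is invariant, so it attains its maximum. It is subharmonic by Proposition \ref{laplace} and \eqref{hess}, and hence constant. It follows that equality holds everywhere in $\Delta f_{F^+}\geq\sum_i(w_i+\eps\theta_i)$.

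Let $\vp=|Z^\hca|^2$ be the squared length of the $\hca$-component of $Z$. This function is invariant, because $\Ad(s)Z\in Z+\ngo$ for $s\in S$. Let $p$ be a maximum point of $\vp$, and choose $Y\in Z+\ngo$ with $Y_p\in\hca$. We claim that
\begin{equation}\label{parallel}
\nabla_YX=0\quad\text{at $p$, for all } X\in\ngo .
\end{equation}
Let $(h_{ij})$ be the Gram matrix of a basis adapted to $F^+$ and unitary at $p$. If the $i$-th and $j$-th weights of $F^+$ differ, then $Yh_{ij}=0$ at $p$, by the equality case of Proposition \ref{laplace}. If they agree, the same follows from \eqref{K1}, since $\ad Y$ acts on the corresponding quotient as an imaginary scalar. Hence $Y\la X,U\ra=0$ at $p$ for all $X,U\in\ngo$. So the $\vca$-component of $\nabla_YX$ vanishes by \eqref{mixed}, and its $\hca$-component vanishes by \eqref{polar}. This proves \eqref{parallel}.

Now let $\{U_j\}$ be a basis of $\ngo$ which is orthonormal at $p$, and let $(u^{ij})$ be the inverse of its Gram matrix. Since $Y^\hca=Z^\hca$, we have
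\[
\vp=|Y|^2-\sum_{i,j}u^{ij}\la Y,U_i\ra\la Y,U_j\ra .
\]
At $p$ the functions $\la Y,U_j\ra$ vanish, and by \eqref{K2} and \eqref{parallel} their gradients are $-\nabla_{U_j}Y$. Using \eqref{K4}, we conclude that at $p$
\[
0\geq\unm\Delta\vp=|Y|^2+|\nabla Y|^2-\sum_j|\nabla_{U_j}Y|^2\geq|Y|^2=\max\vp .
\]
Thus $\vp=0$ on $M$.
\end{proof}

\section{The strong form of the conjecture}\label{strong}

It remains to combine Proposition \ref{orbit} with Theorem \ref{convex}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $K'$, $Z_a$ and $o$ be as in Proposition \ref{orbit}. By Theorem \ref{convex}, a vector $v$ with $\Hess b(v,v)=0$ is orthogonal to all the Killing fields in $\ngo+(\kg\cap\sg)$. For each $\gamma\in G$ the function $b\circ\gamma^{-1}$ is convex, so Proposition \ref{orbit} gives
\[
\la Z_a,\Ad(\gamma)X\ra_o=0\qquad\text{for all }\gamma\in G,\ X\in\ngo+(\kg\cap\sg).
\]
The fields $\Ad(\gamma)X$ span an ideal of $\ggo$. By Proposition \ref{groups}(iii) this ideal contains $\kg$, hence all its conjugates, and in particular $Z_a$. Therefore every $Z_a$ vanishes at $o$, and the connected group $K'$ fixes $o$. The isotropy group at $o$ is compact and $K'$ is maximal compact, so they coincide. By fact (a) of Section \ref{structure}, $M=G/K'$ is diffeomorphic to $\RR^n$.

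The group $K$, being conjugate to $K'$, is also an isotropy group. Since $G=SK$, the group $S$ is transitive. Its isotropy algebra $\kg\cap\sg$ meets $\ngo$ trivially, by Proposition \ref{groups}(ii), so it has a complement $\sg'$ in $\sg$ which contains $\ngo$. Then $\sg'$ is an ideal of $\sg$, and the corresponding connected subgroup $S'$ has an open orbit. As $S'$ is normal in the transitive group $S$, all its orbits are open, so $S'$ is transitive, with discrete isotropy. Since $M$ is simply connected, the solvable group $S'$ acts simply transitively.
\end{proof}

\end{document}
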